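\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\setlist[enumerate,1]{label=(\roman*),ref=(\roman*)}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\et}{\textnormal{ét}}
\newcommand{\Lic}{\textnormal{Lic}}
\newcommand{\Bet}{\textnormal{Bet}}
\newcommand{\CH}{\operatorname{CH}}
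\newcommand{\D}{\operatorname{D}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\KU}{\operatorname{KU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of the Oka principle for étale Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Aoki recently identified the étale Chow groups
  of a commutative complex Banach algebra
  with the even integral cohomology groups of its Gelfand spectrum.
  The hard step is a comparison with finite coefficients,
  which was reduced by an approximation argument
  to Benoist's theorem on Stein compacta.
  We give a proof that needs neither the approximation nor that theorem:
  Finite covers reduce the comparison to absolutely integrally closed domains,
  whose spaces of characters are acyclic modulo every prime
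  by the theorems of Shilov and Arens--Royden.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All rings, including Banach algebras, are commutative with unit,
and Banach algebras are complex.
For any \(\CC\)-algebra~\(R\),
we denote by \(\Sp(R)\) the set of \(\CC\)-algebra homomorphisms \(R\to\CC\)
with the topology of pointwise convergence.
When \(R\) is a Banach algebra, this is the Gelfand spectrum,
and it is a compactum, that is, a compact Hausdorff space.
The subscript ``Bet'' indicates sheaf cohomology of a topological space.

\subsection{Aoki's theorem}\label{ss:aoki}

Several topological invariants of the Gelfand spectrum
have long been known to be visible in the algebra;
see~\cite{Shilov53,Arens63,Royden63,Novodvorskii67}
and the account in~\cite{Taylor76}:

\begin{theorem}[Shilov, Arens--Royden, Novodvorskii]\label{classical}
  For a Banach algebra~\(A\), the Gelfand transform induces
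  \begin{enumerate}
    \item\label{i:shilov}
      a bijection from the idempotents of~\(A\)
      to the clopen subsets of~\(\Sp(A)\),
    \item\label{i:ar}
      an isomorphism \(A^{\times}/\exp(A)\simeq H^{1}_{\Bet}(\Sp(A);\ZZ)\), and
    \item\label{i:nov}
      isomorphisms \(K_{0}(A)\simeq\KU^{0}(\Sp(A))\) and
      \(\varinjlim_{N}\pi_{0}\GL_{N}(A)\simeq\KU^{-1}(\Sp(A))\).
  \end{enumerate}
\end{theorem}

Taylor~\cite[Problem~1]{Taylor75} asked for similar descriptions
of the higher integral cohomology groups.
Aoki~\cite{Aoki} found one in every even degree,
using the following invariant:

\begin{definition}\label{etale}
  Let \(q\geq0\).
  On smooth \(\QQ\)-algebras,
  \(\ZZ(q)^{\et}\) denotes the étale sheafification
  of Bloch's motivic cohomology of weight~\(q\).
  For an arbitrary \(\QQ\)-algebra~\(R\), set
  \begin{align*}
    \ZZ(q)^{\Lic}(R)&=\varinjlim_{B\to R}\ZZ(q)^{\et}(B)\in\D(\ZZ),&
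    \CH^{q}_{\et}(R)&=H^{2q}(\ZZ(q)^{\Lic}(R)),
  \end{align*}
  where the colimit is over all smooth \(\QQ\)-algebras~\(B\)
  with a map to~\(R\).
\end{definition}

For a Banach algebra~\(A\),
Betti realization yields a natural \emph{cycle map}
\begin{equation}\label{e:cycle}
  \ZZ(q)^{\Lic}(A)\to\Gamma_{\Bet}(\Sp(A);\ZZ),
\end{equation}
recalled in Section~\ref{ss:cycle}.
Our purpose is to give a short proof of the main theorem of~\cite{Aoki}:

\begin{Theorem}[Aoki]\label{main}
  For every Banach algebra~\(A\) and every \(q\geq0\),
  the cycle map induces an isomorphism
  \begin{equation*}
    \CH^{q}_{\et}(A)\simeq H^{2q}_{\Bet}(\Sp(A);\ZZ),
  \end{equation*}
  functorial in~\(A\).
\end{Theorem}

The difficulty lies in comparing
the étale cohomology of \(\Spec A\) with the cohomology of~\(\Sp(A)\)
for finite coefficients.
In~\cite[Section~4]{Aoki},
one passes from~\(A\) to a topologically finitely generated algebra,
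then to a uniform algebra,
and then to a ring of holomorphic germs.
The last two passages require a refinement
of Gabber's argument with Cauchy nets,
quantitative Hensel estimates,
and functional calculus in several variables.
The ring of germs is handled by Benoist's comparison theorem
for Stein compacta~\cite[Theorem~6.1]{Benoist25},
which in turn rests on Grauert's bump method,
a relative comparison theorem, and the qfh topology.

None of these steps occurs below.
Beyond elementary Gelfand theory,
our only analytic input is Theorem~\ref{classical}.
Its part~\ref{i:nov} is needed in~\cite{Aoki} as well,
and \ref{i:shilov} and~\ref{i:ar} are retracts of~\ref{i:nov}
via the rank and the determinant.

\subsection{Outline}\label{ss:outline}

As in~\cite{Aoki}, we treat rational and finite coefficients separately.
The next two statements are proved
in Sections~\ref{s:rational} and~\ref{s:finite}, respectively:

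\begin{Theorem}\label{main-q}
  The source of the rationalization of~\eqref{e:cycle}
  has no cohomology above degree~\(2q\).
  The rationalized map is bijective on~\(H^{2q}\)
  and surjective on~\(H^{2q-1}\).
\end{Theorem}

\begin{Theorem}\label{main-p}
  The map~\eqref{e:cycle} is an equivalence modulo every prime~\(p\).
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let \(Q\) be the cofiber of~\eqref{e:cycle}.
  Every prime acts invertibly on~\(Q\) by Theorem~\ref{main-p},
  so \(Q\simeq Q\otimes\QQ\).
  Theorem~\ref{main-q} then gives \(H^{2q-1}(Q)=H^{2q}(Q)=0\).
\end{proof}

This deduction is the one in~\cite[Section~1.2]{AokiC}.
The proof of Theorem~\ref{main-q} is a condensed form
of~\cite[Section~3]{Aoki} and goes back to Taylor~\cite{Taylor75}.
What is new is the proof of Theorem~\ref{main-p}.
We allow all integral \(A\)-algebras
and observe that a minimal counterexample
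would survive on an absolutely integrally closed domain.
The space of characters of such a domain is connected
by Shilov's theorem (Proposition~\ref{connected}),
and it has no higher cohomology modulo~\(p\)
by the Arens--Royden theorem (Proposition~\ref{roots}).

Several ingredients of this argument have precedents.
The closest work is Benoist's.
In~\cite{Benoist25}, he kills classes on Stein compacta by finite covers,
through a Mayer--Vietoris induction on the degree.
In~\cite{Benoist26}, he obtains a comparison theorem for Stein algebras
from descent along finite covers,
killing the topological classes by Oka theory
and the étale ones by a theorem of Bhatt~\cite{Bhatt12}.
A descent argument of the same kind treats commutative C*-algebras
in~\cite{AokiC}.
Passing to absolute integral closures is a standard device
in étale cohomology, used for instance by Gabber~\cite{Gabber94}.
For algebras of all continuous functions on a compactum,
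the link between roots and the divisibility of~\(H^{1}\) of closed subsets
appears in~\cite{BDKK07}.
Choosing a minimal closed set that carries a given class
is a classical technique of dimension theory.

\subsection*{Convention}

Complexes are indexed cohomologically,
\(\D(\ZZ)\) is the derived \(\infty\)-category,
and \(\Gamma\) is always derived.
We abbreviate \(\Gamma_{\et}(\Spec R;-)\) to \(\Gamma_{\et}(R;-)\).
The choice of~\(2\pi i\) trivializes the Tate twists on the Betti side,
as well as the sheaf~\(\mu_{p}\) on complex schemes.

\section{Recollection: the cycle map and Kan extensions}\label{s:motivic}

\subsection{The cycle map}\label{ss:cycle}

An étale map of \(\CC\)-algebras induces a local homeomorphism on~\(\Sp\),
by base change from the case of finite type.
The functor~\(\Sp\) also takes étale covers to covers
and tensor products to fiber products.
It therefore defines a morphism
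from the topos of~\(\Sp(R)\) to the étale topos of~\(\Spec R\),
and hence the usual comparison map
\begin{equation*}
  \gamma_{R}\colon\Gamma_{\et}(R;\FF_{p})\to\Gamma_{\Bet}(\Sp(R);\FF_{p}),
\end{equation*}
naturally in the \(\CC\)-algebra~\(R\).

For a smooth \(\QQ\)-algebra~\(B\), put \(B_{\CC}=B\otimes_{\QQ}\CC\).
Betti realization is a natural map
\(\ZZ(q)^{\et}(B)\to\Gamma_{\Bet}(\Sp(B_{\CC});\ZZ)\).
A map from~\(B\) to a Banach algebra~\(A\)
induces \(\Sp(A)\to\Sp(B_{\CC})\).
Pulling back along it and passing to the colimit defines~\eqref{e:cycle}.
We use three standard facts about smooth~\(B\), all natural in~\(B\):
\begin{enumerate}[label=(M\arabic*),ref=(M\arabic*)]
  \item\label{m:q}
    The complex \(\ZZ(q)^{\et}(B)\otimes\QQ\)
    computes rational motivic cohomology.
    Its cohomology thus vanishes above degree~\(2q\)
    and is \(\CH^{q}(B)\otimes\QQ\) in degree~\(2q\);
    see~\cite[Lectures~14 and~19]{MVW06}.
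  \item\label{m:p}
    We have
    \(\ZZ(q)^{\et}(B)/p\simeq\Gamma_{\et}(B;\mu_{p}^{\otimes q})\)
    by~\cite[Theorem~10.3]{MVW06}.
    In these terms, Betti realization modulo~\(p\)
    is pullback to~\(B_{\CC}\) followed by~\(\gamma_{B_{\CC}}\).
  \item\label{m:ch}
    For \(i=0\), \(1\), there is a Chern character
    \(K_{i}(B)\otimes\QQ\to\bigoplus_{q}H^{2q-i}(\ZZ(q)^{\et}(B))\otimes\QQ\),
    which Betti realization carries to the topological one;
    see~\cite[Theorem~28]{FW05}.
    It is bijective for \(i=0\) by~\cite[Example~15.2.16]{Fulton98}.
\end{enumerate}

\subsection{Kan extensions}\label{ss:kan}

The following is a case of Mathew's criterion~\cite[Appendix~A]{EHKSY20}.
We include a direct proof.

\begin{lemma}\label{kan}
  Let \(F\) be a functor from \(\QQ\)-algebras
  to abelian groups or to~\(\D(\ZZ)\).
  Assume that \(F\) preserves filtered colimits
  and inverts \(R\to R/I\) for every henselian pair~\((R,I)\).
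  Then \(\varinjlim_{B\to R}F(B)\simeq F(R)\) for every~\(R\),
  where \(B\) runs over smooth \(\QQ\)-algebras.
\end{lemma}

\begin{proof}
  Call the left-hand side~\(L(R)\).
  Since smooth algebras are finitely presented,
  \(L\) preserves filtered colimits.
  Hence \(L\to F\) is invertible on ind-smooth algebras.

  Fix a surjection \(P\to R\) from a polynomial \(\QQ\)-algebra.
  Given \(B\to R\),
  let \(B'\) be the henselization of \(B\otimes_{\QQ}P\)
  along the kernel of its map onto~\(R\).
  Then \(B'\) is ind-smooth,
  and the factorization \(B\to B'\to R\) is functorial in~\(B\).
  We obtain
  \begin{equation*}
    \varinjlim_{B\to R}L(B)
    \xrightarrow{a}\varinjlim_{B\to R}L(B')
    \xrightarrow{b}L(R)
    \xrightarrow{c}F(R).
  \end{equation*}
  The composite~\(ba\) is invertible by the definition of~\(L\).
  So is~\(cb\),
  because \(L(B')\simeq F(B')\simeq F(R)\) for every~\(B\)
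  and the index category has an initial object.
  Therefore \(b\) is invertible, and so is~\(c\).
\end{proof}

\begin{example}\label{rigid}
  The functors \(K_{0}\) and \(\Gamma_{\et}(-;\mu_{p}^{\otimes q})\)
  preserve filtered colimits.
  Both invert \(R\to R/I\) for henselian pairs:
  the first by~\cite[Tag~0D4A]{SP},
  and the second by the theorem of Gabber~\cite{Gabber94}
  and Huber~\cite{Huber93}.
  So Lemma~\ref{kan} applies to both.
  These two consequences are due to Bhatt--Lurie (see~\cite{EHKSY20})
  and Bhatt--Mathew~\cite{BhattMathew23}, respectively.
\end{example}

\section{Rational coefficients}\label{s:rational}

\begin{proof}[Proof of Theorem~\ref{main-q}]
  Complexes concentrated in degrees \(\leq2q\) are stable under colimits,
  and \(H^{2q}\) commutes with colimits of such complexes.
  Thus \ref{m:q} gives the vanishing above degree~\(2q\),
  together with
  \begin{equation}\label{e:top}
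    \CH^{q}_{\et}(A)\otimes\QQ\simeq\varinjlim_{B\to A}\CH^{q}(B)\otimes\QQ.
  \end{equation}
  For \(i=0\), \(1\), we get from~\ref{m:ch} a commutative square
  \begin{equation*}
    \begin{tikzcd}
      \varinjlim_{B\to A}K_{i}(B)\otimes\QQ\ar[r]\ar[d,"\ch"']&
      \KU^{-i}(\Sp(A))\otimes\QQ\ar[d,"\ch"]\\
      \bigoplus_{q}H^{2q-i}(\ZZ(q)^{\Lic}(A))\otimes\QQ\ar[r]&
      \bigoplus_{q}H^{2q-i}_{\Bet}(\Sp(A);\QQ),
    \end{tikzcd}
  \end{equation*}
  whose bottom arrow is the sum of the maps in question.
  The right arrow is bijective,
  as it is for any compactum~\cite[Theorem~V.3.25]{Karoubi78}.

  Let \(i=0\).
  The left arrow is bijective by~\ref{m:ch} and~\eqref{e:top},
  and the top arrow by Example~\ref{rigid}
  and Theorem~\ref{classical}\,\ref{i:nov}.
  Hence the bottom arrow is bijective.

  Let \(i=1\).
  By Theorem~\ref{classical}\,\ref{i:nov},
  each element of \(\KU^{-1}(\Sp(A))\) comes from some \(g\in\GL_{N}(A)\),
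  and \(g\) is an image of the universal matrix
  over the smooth \(\QQ\)-algebra \(\mathcal{O}(\GL_{N,\QQ})\).
  So the top arrow is surjective, and hence so is the bottom one.
\end{proof}

\section{Finite coefficients}\label{s:finite}

We fix a prime~\(p\).
Section~\ref{ss:acyclic} contains the two analytic steps,
and Section~\ref{ss:comparison} deduces Theorem~\ref{main-p} from them.
We use two basic properties of the sheaf cohomology of compacta:
It has Mayer--Vietoris sequences for closed covers,
and it turns cofiltered limits into filtered colimits.

\subsection{Acyclicity of spaces of characters}\label{ss:acyclic}

\begin{proposition}\label{roots}
  Let \(R\) be a \(\CC\)-algebra such that \(\Sp(R)\) is compact
  and every element of~\(R\) is a \(p\)th power.
  Then \(H^{n}_{\Bet}(\Sp(R);\FF_{p})=0\) for all \(n\geq1\).
\end{proposition}

\begin{proof}
  We regard elements of~\(R\) as functions on~\(\Sp(R)\).
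  Call \(K\subset\Sp(R)\) \emph{convex}
  if it is the intersection of a family of sets of the form
  \(\{\Re f\leq0\}\) with \(f\in R\).
  The whole space is convex.
  We prove the vanishing for every convex~\(K\).

  We first claim that
  \(H^{1}_{\Bet}(K;\ZZ)\to H^{1}_{\Bet}(K;\FF_{p})\) is zero.
  Let \(U\) be the uniform closure of the image of~\(R\)
  in the continuous functions on~\(K\).
  Any character~\(\psi\) of~\(U\) restricts to a point \(\chi\in\Sp(R)\),
  which determines it.
  If \(\Re f\leq0\) on~\(K\), then
  \begin{equation*}
    e^{\Re\chi(f)}=\lvert\psi(e^{f})\rvert\leq\sup_{K}\lvert e^{f}\rvert\leq1,
  \end{equation*}
  so \(\chi\in K\).
  Thus \(\Sp(U)=K\),
  and \(H^{1}_{\Bet}(K;\ZZ)\simeq U^{\times}/\exp(U)\)
  by Theorem~\ref{classical}\,\ref{i:ar}.
  The cosets of \(\exp(U)\) in~\(U^{\times}\) are open in~\(U\),
  so each contains the image of an element of~\(R\).
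  That image is a \(p\)th power, necessarily of a unit.
  Hence \(H^{1}_{\Bet}(K;\ZZ)\) is \(p\)-divisible, which proves the claim.

  Now suppose that \(0\neq\alpha\in H^{n}_{\Bet}(K;\FF_{p})\)
  for some convex~\(K\) and some \(n\geq1\),
  and take \(n\) as small as possible.
  By continuity and Zorn's lemma,
  we may shrink~\(K\) so that \(\alpha\) is still nonzero
  but vanishes on every proper convex subset.
  As \(n\geq1\), the set~\(K\) has at least two points,
  so some \(f\in R\) takes both values \(1\) and~\(-1\) on~\(K\).
  Then \(K\) is the union of the proper convex subsets
  \(K_{\pm}=K\cap\{\pm\Re f\geq0\}\).
  By Mayer--Vietoris, \(\alpha\) is the boundary of a class
  \begin{equation*}
    \beta\in H^{n-1}_{\Bet}(K_{+}\cap K_{-};\FF_{p}).
  \end{equation*}
  If \(n\geq2\), then \(\beta=0\) by the choice of~\(n\).
  If \(n=1\), then \(\beta\) is a locally constant function
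  and lifts to an integer-valued one,
  so \(\alpha\) lifts to \(H^{1}_{\Bet}(K;\ZZ)\) and the claim applies.
  In both cases \(\alpha=0\), a contradiction.
\end{proof}

From now on, we fix a Banach algebra~\(A\).
By an \emph{integral \(A\)-algebra}
we mean a ring~\(R\) with an integral homomorphism \(A\to R\),
which need not be injective.
For such an~\(R\), the space \(\Sp(R)\) is compact.
Indeed, if \(f\in R\) is a root of \(T^{d}+a_{1}T^{d-1}+\dotsb+a_{d}\in A[T]\),
then \(\lvert\chi(f)\rvert\leq1+\max_{j}\lVert a_{j}\rVert\) for all~\(\chi\),
so \(\Sp(R)\) is a closed subset of a product of compact discs.

\begin{proposition}\label{connected}
  If an integral \(A\)-algebra~\(R\) is a domain,
  then \(\Sp(R)\) is nonempty and connected.
\end{proposition}

\begin{proof}
  A cofiltered limit of nonempty connected compacta
  is nonempty and connected,
  so we may assume that \(R\) is finite over~\(A\).
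  Then \(R=S/I\), where \(I\) is a prime ideal of
  \(S=A[T_{1},\dotsc,T_{k}]/(f_{1}(T_{1}),\dotsc,f_{k}(T_{k}))\)
  and the~\(f_{j}\) are monic.
  The ring~\(S\) is a Banach algebra (cf.~\cite{ArensHoffman56}):
  It is finite free over~\(A\),
  and the regular representation embeds it in a matrix algebra over~\(A\)
  as its own commutant, which is closed.
  The closure~\(\bar I\) of~\(I\) is a proper ideal,
  and characters of~\(S\) are continuous,
  so \(\Sp(R)=\Sp(S/\bar I)\) is nonempty.

  By Theorem~\ref{classical}\,\ref{i:shilov},
  it remains to show that any idempotent \(e\in S/\bar I\) is \(0\) or~\(1\).
  Lift \(2e-1\) to \(x\in S\).
  Since \(x^{2}-1\in\bar I\),
  there is \(s\in\bar I\) with \(\lVert s\rVert<1\)
  and \(x^{2}\equiv1+s\pmod{I}\).
  The binomial series gives \(y\in1+\bar I\) with \(y^{2}=1+s\).
  Then \((x-y)(x+y)\in I\), so \(x\equiv\pm y\pmod{I}\) as \(I\) is prime.
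  Hence \(2e-1=\pm1\).
\end{proof}

\subsection{The comparison theorem}\label{ss:comparison}

For an integral \(A\)-algebra~\(R\),
let \(C(R)\) be the fiber of~\(\gamma_{R}\).
It has no cohomology in negative degrees.
The functor~\(C\) preserves finite products and filtered colimits,
because the source and the target of~\(\gamma\) do.
Call a map \(R\to R'\) a \emph{finite cover}
if it is finite and \(\Spec R'\to\Spec R\) is surjective.

\begin{lemma}\label{descent}
  Let \(R\to R'\) be a finite cover of integral \(A\)-algebras,
  and let \(R'_{k}\) be the \((k+1)\)-fold tensor power of~\(R'\) over~\(R\).
  Then \(C(R)\simeq\varprojlim_{[k]\in\Delta}C(R'_{k})\).
\end{lemma}

\begin{proof}
  We check this for the source and the target of~\(\gamma\) simultaneously.
  Let \(\pi_{k}\) denote either the finite morphism \(\Spec R'_{k}\to\Spec R\)
  or the map of compacta \(\Sp(R'_{k})\to\Sp(R)\).
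  The fiber~\(E\) of~\(\pi_{0}\) over a (geometric) point
  is a nonempty finite set,
  being the set of points of a nonzero finite algebra
  over an algebraically closed field.
  By~\cite[Tag~03QP]{SP} and topological proper base change, respectively,
  \(\pi_{k}\) has no higher direct images,
  and the stalk of \(\pi_{k*}\FF_{p}\) at that point
  is the group of functions \(E^{k+1}\to\FF_{p}\).
  As \(E\) is nonempty, the Čech complex
  \begin{equation*}
    0\to\FF_{p}\to\pi_{0*}\FF_{p}\to\pi_{1*}\FF_{p}\to\dotsb
  \end{equation*}
  is exact on stalks.
  Applying~\(\Gamma\) gives the result.
\end{proof}

\begin{theorem}\label{comparison}
  The map~\(\gamma_{R}\) is an equivalence
  for every integral \(A\)-algebra~\(R\).
\end{theorem}

\begin{proof}
  Suppose not.
  Let \(n\) be the least degree in which
  \(H^{n}(C(R))\neq0\) for some integral \(A\)-algebra~\(R\),
  and pick a nonzero class \(\alpha\in H^{n}(C(R))\).
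  In Lemma~\ref{descent}, all the \(C(R'_{k})\) lie in degrees \(\geq n\).
  Therefore,
  \begin{equation}\label{e:inj}
    H^{n}(C(R))\to H^{n}(C(R'))
    \quad\text{is injective for every finite cover \(R\to R'\).}
  \end{equation}

  By Zorn's lemma and compatibility with filtered colimits,
  we may replace~\(R\) by a quotient so that \(\alpha\) is still nonzero
  but vanishes on \(R/I\) for every ideal \(I\neq0\).
  Then \(R\) is a domain.
  Indeed, \(R\neq0\),
  and if \(fg=0\) with \(f\), \(g\neq0\),
  then \(R\to R/(f)\times R/(g)\) is a finite cover killing~\(\alpha\),
  contrary to~\eqref{e:inj}.

  Let \(R^{+}\) be the integral closure of~\(R\)
  in an algebraic closure~\(\Omega\) of its fraction field.
  It is a filtered union of finite covers of~\(R\),
  so \eqref{e:inj} shows that \(C(R^{+})\neq0\).
  On the other hand,
  \(R^{+}\) is a domain in which every element is a \(p\)th power,
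  so Propositions~\ref{roots} and~\ref{connected} give
  \(\Gamma_{\Bet}(\Sp(R^{+});\FF_{p})=\FF_{p}\).
  Moreover, \(R^{+}\) is normal with fraction field~\(\Omega\).
  Any affine étale \(R^{+}\)-scheme is thus
  a finite disjoint union of integral schemes,
  each with generic fiber \(\Spec\Omega\).
  Hence the derived direct image of~\(\FF_{p}\)
  along \(\Spec\Omega\to\Spec R^{+}\) is~\(\FF_{p}\), and
  \(\Gamma_{\et}(R^{+};\FF_{p})=\Gamma_{\et}(\Omega;\FF_{p})=\FF_{p}\).
  Since \(\gamma_{R^{+}}\) preserves constants,
  we get \(C(R^{+})=0\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-p}]
  By~\ref{m:p} and Example~\ref{rigid},
  \begin{equation*}
    \ZZ(q)^{\Lic}(A)/p
    \simeq\varinjlim_{B\to A}\Gamma_{\et}(B;\mu_{p}^{\otimes q})
    \simeq\Gamma_{\et}(A;\mu_{p}^{\otimes q})
    \simeq\Gamma_{\et}(A;\FF_{p}).
  \end{equation*}
  Each \(B\to A\) extends uniquely to a map of \(\CC\)-algebras \(B_{\CC}\to A\).
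  By~\ref{m:p} and the naturality of~\(\gamma\),
  the cycle map modulo~\(p\) is therefore identified with~\(\gamma_{A}\),
  which is an equivalence by Theorem~\ref{comparison}.
\end{proof}

\end{document}
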